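\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Q}{{\bf Q}}\newcommand{\R}{{\bf R}}\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}\newcommand{\EE}{{\mathbb E}}\newcommand{\LL}{{\mathbb L}}
\newcommand{\dd}{{\rm d}}\newcommand{\Nm}{\operatorname{Nm}}

\title{Abelian Varieties of Weil Type and Unitary Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every polarized abelian variety with multiplication by a CM field $K$ is isogenous to the Prym variety of a unitary $K$-local system on the projective line whose local monodromies are reflections. This includes the abelian varieties of Weil type, for all fields, dimensions and discriminants. One local system serves for a complete family. If $K$ is imaginary quadratic and the signature is $(p,q)$, with $p$ or $q$ odd, it has $pq+3$ singular points, which is the least possible number. For families parametrized by a ball we extend Schoen's cycles to all fields, as cycles with monodromy in the isogenies of norm one. The monodromy is in general infinite, and we do not prove that the Weil classes are algebraic.
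\end{abstract}

\maketitle

\section{Introduction}

The Weil classes are the basic examples of Hodge classes on abelian varieties which are not polynomials in divisor classes. The Hodge conjecture predicts that they are algebraic.

The first families for which this was proved are due to Schoen \cite{Sc1,Sc2}, see also Koike \cite{Ko}. The method has two steps. One shows that the general member of the family is the Prym variety of a cyclic cover of curves. Then one finds a cycle in a symmetric product of the curve. In this way one reaches fourfolds and certain sixfolds, for the fields $\Q(\sqrt{-3})$ and $\Q(\sqrt{-1})$.

Another method starts from a decomposable abelian variety $J\times J$. Van Geemen \cite{vG} determined, for a surface $J$, the classes which deform to a family of Weil type, and he showed that only the trivial discriminant occurs. By deforming sheaves on such products, Markman \cite{Ma} proved that the Weil classes are algebraic on sixfolds of split type, and hence on all fourfolds. The Hodge conjecture for abelian varieties of CM type was recently proved in \cite{OAI}, see the report \cite{Mi}. For general dimension, field and discriminant the problem is open, and no description of the abelian varieties in terms of curves seems to be known.

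In this paper we carry out the first step of Schoen's method in general. We replace the covering group by a subgroup of a definite unitary group over $K$ which is generated by reflections. The cohomology of the corresponding local system on $\PP^1$ is still the $H^1$ of an abelian variety. Theorem~\ref{main} states that, up to isogeny, each complete family is obtained from one such local system by moving its singular points. This holds for every CM field, all signatures and every discriminant. For $K$ imaginary quadratic and signature $(p,q)$, with $p$ or $q$ odd, the configuration of points has exactly as many moduli as the family.

For $q=1$ the local system has rank one. The analytic part of the theorem is then the local Torelli theorem of Deligne and Mostow \cite{DM} and of Thurston \cite{Th}. The closest result in higher rank that we know is the uniformization of ${\mathcal A}_6$ by $W(E_6)$-covers \cite{ADFIO}.

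We obtain the second step only in a weak form, and only for families parametrized by a ball (Theorem~\ref{twisted}). The cycles we find are multivalued, with infinitely many branches. \emph{So this paper does not prove a new case of the Hodge conjecture.}

In Section~\ref{pryms} we define the Prym varieties and compute the differential of their period map. In Section~\ref{cyclic} we give explicit local systems for which it is surjective. In Section~\ref{disc} we approximate them by local systems over $K$ with a prescribed discriminant. The Weil classes are discussed in Section~\ref{weil}.

\section{Abelian varieties with multiplication by a CM field}

\subsection{Skew-Hermitian spaces}
Let $K$ be a CM field and let $F$ be its maximal totally real subfield, of degree $e$. We choose one embedding $\tau\colon K\to\C$ from each conjugate pair, so that $K\otimes\R=\C^e$. We fix $\delta\in K^\times$ with $\bar\delta=-\delta$. Sesquilinear forms are linear in the first variable.

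Let $(A,K,\omega)$ be a polarized abelian variety with a unital embedding $K\hookrightarrow\operatorname{End}_\Q(A)$, such that the Rosati involution is complex conjugation on $K$. Then $V=H^1(A,\Q)$ is a $K$-vector space, of dimension $N$ say, and
\[
V_\tau:=V\otimes_{K,\tau}\C=V_\tau^{1,0}\oplus V_\tau^{0,1}.
\]
The dimensions $(p_\tau,q_\tau)$ of the summands are the \emph{signatures}. The polarization is the trace of a skew-Hermitian form $I\colon V\times V\to K$. The two summands are orthogonal for the Hermitian form $iI$ on $V_\tau$, which is positive on the first and negative on the second. Conversely, such data determine $(A,K,\omega)$ up to isogeny. Isogenies will always commute with $K$ and preserve the polarizations up to a rational multiple.

If $p_\tau=q_\tau$ for all $\tau$, then $A$ is of \emph{Weil type}. In that case $W_K:=\wedge^N_KV\subset H^N(A,\Q)$ consists of Hodge classes, the \emph{Weil classes} \cite[Section 4]{De}.

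\subsection{Complete families}\label{families}
The decompositions as above of a fixed $(V,I)$ are parametrized by $D(V)=\prod_\tau D_\tau$, where $D_\tau$ is the set of maximal positive subspaces of $V_\tau$. This domain has dimension $\sum p_\tau q_\tau$. We call the corresponding abelian varieties a \emph{complete family}, and we use two standard facts.
\begin{enumerate}
\item[(a)] By Landherr's theorem \cite[Proposition 4.1]{De}, $(V,I)$ is determined by its signatures and its \emph{discriminant}, the class of $\det(\delta I)$ in $F^\times/\Nm(K^\times)$.
\item[(b)] The unitary group of $(V,I)$ is dense in $\prod_\tau U(p_\tau,q_\tau)$, as one sees with the Cayley transform. Hence each non-empty open subset of $D(V)$ contains all members of the family up to isogeny.
\end{enumerate}

\section{Prym varieties of reflection systems}\label{pryms}

\subsection{Reflection systems}
Let $k$ be $K$ or $\C$ and let $h(v,v')=\sum v_i\bar v'_i$ be the standard form on $k^r$. The reflection with root $\alpha\neq0$ and eigenvalue $\lambda\in k$, where $\lambda\bar\lambda=1$ and $\lambda\ne1$, is the unitary map
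\[
s(v)=v-(1-\lambda)\frac{h(v,\alpha)}{h(\alpha,\alpha)}\,\alpha .
\]

\begin{Definition}
A \emph{reflection system} of rank $r$ and length $b$ over $k$ is a sequence $s=(s_1,\dots,s_b)$ of reflections of $k^r$, with roots $\alpha_j$ and eigenvalues $\lambda_j$, such that $s_b\cdots s_1=1$ and the last $r$ roots are a basis of $k^r$.

A \emph{configuration} $x$ consists of distinct points $x_1,\dots,x_b\in\C$ and disjoint arcs joining them to $\infty$, numbered counterclockwise.
\end{Definition}

Let $\Delta$ be the sphere cut open along the arcs. For a function $f$ on $\Delta$, let $f^-$ and $f^+$ be its values on the clockwise and on the counterclockwise side of an arc. The rule $f^+=s_jf^-$ along the $j$-th arc defines a unitary local system $\EE$ on $U=\PP^1-\{x_1,\dots,x_b\}$. We put
\[
H(s):=\operatorname{im}\big(H^1_c(U,\EE)\to H^1(U,\EE)\big),\qquad
I(\eta,\eta'):=\int_U h(\eta\wedge\eta').
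\]

\subsection{The intersection form}
The following lemma shows that $(H(s),I)$ depends only on the first $m:=b-r$ reflections.

\begin{Lemma}\label{form}
The space $H(s)$ has dimension $N=b-2r$. It is a quotient of $R'=\{c\in k^b\colon\sum c_j\alpha_j=0\}$, and
\begin{equation}\label{I}
I(c,c')=\sum_{l<j}h(c_l\alpha_l,c'_j\alpha_j)+\sum_j\frac{h(c_j\alpha_j,c'_j\alpha_j)}{1-\lambda_j}.
\end{equation}
The subspace $R\subset R'$ where $c_{m+1}=\dots=c_b=0$ maps isomorphically onto $H(s)$.
\end{Lemma}

\begin{proof}
A cocycle which is trivial near each $x_j$ is a sequence of affine maps $\sigma_j(v)=s_jv+u_j$, with $u_j\in k\alpha_j$ and $\sigma_b\cdots\sigma_1=1$. Put $e_0=0$ and $e_j=\sigma_j(e_{j-1})$. The equations $e_j-e_{j-1}=c_j\alpha_j$ identify these cocycles with $R'$, which has dimension $b-r$.

The coboundaries are given by $c_j\alpha_j=(s_j-1)s_{j-1}\cdots s_1v$ with $v\in k^r$. If the last $r$ coordinates of such a $c$ vanish, then $s_m\cdots s_1v$ is orthogonal to $\alpha_{m+1},\dots,\alpha_b$, so $v=0$. Thus $R$ is a complement to the coboundaries and has dimension $b-2r$.

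For \eqref{I} we may assume that $k=\C$. Let $f_j$ be a fixed point of $\sigma_j$. Choose a function $f\colon\Delta\to\C^r$ which is glued smoothly by $f^+=\sigma_jf^-$, which equals $f_j$ near $x_j$, and which equals $e_j$ near $\infty$ between the arcs $j$ and $j+1$. Then $\dd f$ is a compactly supported form which represents $c$. By Stokes' theorem, $I(c,c')=\int_{\partial\Delta}h(f,\dd f')$. The boundary runs to $x_j$ along the side $-$ and returns along the side $+$. Since $f^+-f_j=s_j(f^--f_j)$ and $s_j$ is unitary, the integrals of $h(f-f_j,\dd f')$ over the two sides cancel. So the $j$-th arc contributes $h(f_j,c'_j\alpha_j)$. From $c_j\alpha_j=(s_j-1)(e_{j-1}-f_j)$ we get
\[
h(f_j,\alpha_j)=h(e_{j-1},\alpha_j)+\frac{c_jh(\alpha_j,\alpha_j)}{1-\lambda_j},
\]
and \eqref{I} follows because $e_{j-1}=\sum_{l<j}c_l\alpha_l$.
\end{proof}

\subsection{The Hodge decomposition}\label{hodge}
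Let $k=\C$ and write $\lambda_j=e^{2\pi i\mu_j}$ with $0<\mu_j<1$. Let $H^{1,0}$ and $H^{0,1}$ be the spaces of square integrable $\EE$-valued $1$-forms on $U$ which are holomorphic and antiholomorphic respectively. In the coordinate $y=z-x_j$ their elements are
\begin{equation}\label{local}
\xi=\big(y^{-\mu_j}g(y)\alpha_j+g_1(y)\big)\dd y,\qquad
\eta=\big(\bar y^{\,\mu_j-1}g'(\bar y)\alpha_j+g'_1(\bar y)\big)\dd\bar y,
\end{equation}
where $g,g',g_1,g'_1$ are power series and $g_1,g_1'$ take values in $\alpha_j^\perp$. We call $g(0)$ and $g'(0)$ the \emph{leading coefficients} at $x_j$. The first part of the next lemma is a special case of the Hodge theory of unitary local systems \cite{Ti}.

\begin{Lemma}\label{decomp}
\begin{enumerate}
\item One has $H(s)=H^{1,0}\oplus H^{0,1}$. The summands are orthogonal, and $iI$ is positive on the first and negative on the second. Their elements are $L^2$-limits of cohomologous closed forms with compact support.
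\item A non-zero element of $H^{1,0}$ or $H^{0,1}$ has a non-zero leading coefficient.
\end{enumerate}
\end{Lemma}

\begin{proof}
A form as in \eqref{local} has a local primitive $G=O(|y|^\epsilon)$ with $\epsilon>0$. Let $\chi$ be a bump function which equals $1$ near $0$. Subtracting $\dd(\chi(y/\rho)G)$ and letting $\rho\to0$ gives the approximation. So these forms have classes in $H(s)$, and $I$ is still given by the integral. The orthogonality and the signs follow, hence $H^{1,0}\oplus H^{0,1}$ injects into $H(s)$.

The extension of $\EE\otimes{\mathcal O}$ to $\PP^1$ generated at $x_j$ by $y^{-\mu_j}\alpha_j$ and $\alpha_j^\perp$ has degree $\sum\mu_j$. By Riemann--Roch, $\dim H^{1,0}\geq\sum\mu_j-r$. Similarly $\dim H^{0,1}\geq\sum(1-\mu_j)-r$. These bounds add up to $N$, which proves (1).

If all leading coefficients of $\xi=\varphi\,\dd z$ vanish, then $h(\varphi,\varphi)$ is a bounded subharmonic function on $\C-\{x_j\}$ which tends to $0$ at $\infty$. So it is zero. The same argument applies to $H^{0,1}$.
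\end{proof}

If $s$ is defined over $K$, we apply the lemma to each of the complex systems $\tau(s)$. For each configuration $x$ we get a point of $D(H(s))$. The corresponding polarized abelian variety, defined up to isogeny, is the \emph{Prym variety} $P(s,x)$. When the $s_j$ generate a finite group, it is an isogeny factor of the Jacobian of a Galois cover of $\PP^1$.

\subsection{The period map}
For $\xi=\varphi\,\dd z\in H^{1,0}$ and $\eta=\psi\,\dd\bar z\in H^{0,1}$,
\[
Q(\xi,\eta):=h(\varphi,\psi)\,\dd z^2
\]
is a holomorphic quadratic differential on $U$. By \eqref{local}, it has a pole at $x_j$ if both leading coefficients at $x_j$ are non-zero.

\begin{Definition}
Let $(s^\tau)_\tau$ be a list of $e$ complex reflection systems of the same rank and length. It is \emph{regular} at the configuration $x$ if the $\sum p_\tau q_\tau$ differentials $Q(\xi,\eta)$ are linearly independent, where $\xi$ and $\eta$ run through bases of $H^{1,0}(s^\tau)$ and $H^{0,1}(s^\tau)$, for all $\tau$.
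\end{Definition}

The next proof is Rauch's variational formula with unitary coefficients, compare \cite{LL}.

\begin{Proposition}\label{open}
If $(s^\tau)$ is regular at some configuration, then the Hodge decompositions of the $H(s^\tau)$, for varying configurations, fill a set with non-empty interior in $\prod_\tau D_\tau$.
\end{Proposition}

\begin{proof}
We keep the surface and the local systems fixed and take $\dd z+\nu\,\dd\bar z$ as a form of type $(1,0)$. Here $\nu$ is a small smooth function with compact support in $\C-\{x_j\}$. By the uniformization theorem, each $\nu$ defines a configuration.

The $L^2$-closure $B$ of the exact forms with compact support does not depend on $\nu$. By Lemma~\ref{decomp}, the harmonic form in a given class is obtained by projecting orthogonally to $B$, for an inner product which depends smoothly on $\nu$. So this form and its $(1,0)$-part depend smoothly on $\nu$.

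Let $\xi_t=\varphi_t(\dd z+t\nu\,\dd\bar z)$ be a family of holomorphic forms obtained in this way. For $\eta=\psi\,\dd\bar z\in H^{0,1}$ we find
\[
\frac{\dd}{\dd t}I(\xi_t,\eta)\Big|_{t=0}=\int\nu\,h(\varphi_0,\psi)\,\dd\bar z\wedge\dd z .
\]
As $\xi_0$, $\eta$ and $\tau$ vary, the left hand sides are coordinates on the tangent space of $\prod D_\tau$. By regularity, the right hand sides are independent linear functions of $\nu$. So on a suitable finite-dimensional space of functions $\nu$ the period map is a submersion at $0$.
\end{proof}

\begin{Lemma}\label{stable}
Fix $x$. The signatures of a list $(s^\tau)$, and the property of being regular at $x$, are preserved by small changes of the reflections.
\end{Lemma}

\begin{proof}
Take a sequence of lists converging to $(s^\tau)$, and orthonormal bases of their spaces $H^{1,0}$ and $H^{0,1}$. By Montel's theorem we may assume that the basis elements converge locally uniformly on the universal cover of $U$. The monomials in \eqref{local} are orthogonal on each disc $|y|<\rho$, and the $\mu_j$ stay in a compact subset of $(0,1)$. Hence the norms of the basis elements on such a disc are $O(\rho^\epsilon)$, uniformly in the sequence.

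The limits are therefore orthonormal. For each $\tau$ there are $N$ of them, so they are bases and the signatures agree. Linear relations between the $Q(\xi,\eta)$, normalized to have norm one, would have a limit which is such a relation for $(s^\tau)$.
\end{proof}

\section{Reflection systems with cyclic symmetry}\label{cyclic}

\subsection{Interlacing sequences}
Let $\zeta=e^{2\pi i/b}$, and let $x^0$ be the configuration $x_j=\zeta^j$ with radial arcs. Given integers
\[
0=\beta_1<a_1<\beta_2<a_2<\dots<\beta_r<a_r<\beta_{r+1}:=b,
\]
let $S^+$ be the set of integers in the open intervals $(\beta_j,a_j)$, and let $S^-$ be the set of integers in the open intervals $(a_j,\beta_{j+1})$. The systems in the next proposition are pull-backs along $z\mapsto z^b$ of the unitary hypergeometric systems of Beukers and Heckman \cite{BH}.

\begin{Proposition}\label{sym}
There is a complex reflection system of rank $r$ and length $b$ with the following property at $x^0$. The spaces $H^{1,0}$ and $H^{0,1}$ have bases $\xi_k$, $k\in S^+$, and $\eta_l$, $l\in S^-$, such that $Q(\xi_k,\eta_l)$ is a non-zero eigenvector of the rotation $z\mapsto\zeta z$ with eigenvalue $\zeta^{l-k}$.
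\end{Proposition}

\begin{proof}
For a real constant $C\neq0$, partial fractions give
\[
\phi(y):=C\prod_{j=1}^r\frac{\sin(\pi(y-\beta_j)/b)}{\sin(\pi(y-a_j)/b)}
=\kappa+\sum_{j=1}^rm_j\cot\frac{\pi(y-a_j)}b
\]
with $\kappa,m_j\in\R$. Zeros and poles alternate, so the $m_j$ have the same sign. We choose $C$ so that $\sum m_j=1$. Then $\phi<0$ on $S^+$ and $\phi>0$ on $S^-$.

Define $\lambda$ by $1/(1-\lambda)=(1+i\kappa)/2$, so that $|\lambda|=1$. For $w=e^{i\theta}$ one has $w/(1-w)=-\frac12+\frac i2\cot\frac\theta2$. Hence, with $z=e^{2\pi iy/b}$,
\begin{equation}\label{phi}
\frac1{1-\lambda}+\sum_j\frac{m_jz}{\zeta^{a_j}-z}=\frac i2\phi(y).
\end{equation}

Let $T=\operatorname{diag}(\zeta^{a_1},\dots,\zeta^{a_r})$ and $\alpha=(\sqrt{m_1},\dots,\sqrt{m_r})$. Let $s_0$ be the reflection with root $\alpha$ and eigenvalue $\lambda$. As $s_0-1$ has rank one, \eqref{phi} gives
\[
\det(T-zs_0)=\tfrac i2(1-\lambda)\det(T-z)\,\phi(y).
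\]
So $s_0T^{-1}$ has the $r$ distinct eigenvalues $\zeta^{-\beta_j}$, and $(s_0T^{-1})^b=1$. Put $s_j=T^js_0T^{-j}$, with root $\alpha_j=T^j\alpha$. Then $s_b\cdots s_1=T^b(s_0T^{-1})^b=1$. Any $r$ consecutive roots are a basis, by Vandermonde's determinant. Thus $s$ is a reflection system.

The map $f(z)\mapsto T^{-1}f(\zeta z)$ lifts the rotation to a unitary automorphism of $\EE$, so it preserves the Hodge decomposition. On $R'$ it is the shift $(c_j)\mapsto(c_{j+1})$, with indices modulo $b$. For $k\in S^+\cup S^-$ the vector $c^k=(\zeta^{-kj})_j$ lies in $R'$ and has eigenvalue $\zeta^{-k}$. If $w^b=1$ and $w\neq1$, then $\sum_{l=1}^{b-1}(b-l)w^l=bw/(1-w)$. Using this for $w=\zeta^{k-a_j}$ in \eqref{I}, and then \eqref{phi}, we obtain
\[
iI(c^k,c^k)=-\tfrac b2\,\phi(k)\neq0 .
\]
So the classes of the $c^k$ are $b-2r$ non-zero eigenvectors with distinct eigenvalues. They are a basis of $H(s)$, and each has a pure Hodge type. The sign shows that this type is $(1,0)$ for $k\in S^+$ and $(0,1)$ for $k\in S^-$. Let $\xi_k$ and $\eta_l$ be their harmonic forms.

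The rotation permutes the $x_j$ transitively. By Lemma~\ref{decomp}\,(2), all leading coefficients of an eigenform are therefore non-zero. Thus $Q(\xi_k,\eta_l)$ has poles, so it is non-zero. Its eigenvalue is $\zeta^{-k}\,\overline{\zeta^{-l}}=\zeta^{l-k}$.
\end{proof}

\subsection{Regular lists}
By Proposition~\ref{sym}, a list of these systems is regular as soon as all the differences $l-k$ are distinct.

\begin{Proposition}\label{exist}
Let signatures $(p_\tau,q_\tau)$ with $p_\tau+q_\tau=N\geq1$ be given. There is a list $(s^\tau)$ with these signatures which is regular at $x^0$. Moreover:
\begin{enumerate}
\item If $e=1$ and $p,q\geq1$, one can take $b=pq+3$ if $p$ or $q$ is odd, and $b=pq+q+2$ otherwise.
\item If $\sum_\tau\min(p_\tau,q_\tau)\leq1$, one can take $r=1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For one signature $(p,q)$, let $p'$ be the odd number in $\{p,p+1\}$ and let $o\geq0$ be even. Put
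\[
S^+=\{1,\dots,p\},\qquad S^-=\{p+2+o+jp'\colon 0\leq j<q\}.
\]
Take $b\geq N+2$ with $b\equiv N\pmod 2$ and larger than all these numbers. List the other integers in $[0,b)$, of which there is an even number, in increasing order as $\beta_1,a_1,\beta_2,a_2,\dots$. Each element of $S^+$ is preceded by one of them, and each element of $S^-$ by a positive even number of them. So $S^\pm$ are the sets attached to this sequence.

Since $p\leq p'$, the differences $l-k$ are distinct. They lie in $(0,b)$ and in the interval $[o+2,o+1+p'q]$. We choose the numbers $o_\tau$ so that these intervals are disjoint, and then a common large $b$. The resulting list is regular.

For (1), take $o=0$ and $b=p+3+(q-1)p'$. This is $pq+3$ for odd $p$ and $pq+q+2$ for even $p$. Complex conjugation of the system interchanges $p$ and $q$.

For (2), take $b=N+2$ and $a_1=p_\tau+1$. There are differences for at most one $\tau$, and for that $\tau$ one of the sets $S^\pm$ has a single element.
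\end{proof}

\begin{Example}
For sixfolds of Weil type with an imaginary quadratic field we get $b=12$ and $r=3$, with $(\beta_j)=(0,6,9)$ and $(a_j)=(4,7,10)$. Here $S^+=\{1,2,3\}$ and $S^-=\{5,8,11\}$. The differences are $2,3,\dots,10$, one for each of the nine moduli of twelve points on $\PP^1$.
\end{Example}

\section{The discriminant and the uniformization theorem}\label{disc}

\subsection{Prescribing the discriminant}
Products $J\times J$ give only one discriminant \cite[Section 7]{vG}. In contrast, the systems over $K$ near a given complex list give all of them.

\begin{Proposition}\label{approx}
Let $(s^\tau)$ be a list of complex reflection systems of rank $r$ and length $b>2r$. Let $(V,I_V)$ be a skew-Hermitian space over $K$ with the signatures of the $H(s^\tau)$. Then there is a reflection system $s$ over $K$, with $\tau(s)$ arbitrarily close to $s^\tau$ for all $\tau$, such that $(H(s),I)\cong(V,I_V)$. One can also require that $\lambda_1\cdots\lambda_j\neq1$ for $1\le j\leq m=b-r$.
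\end{Proposition}

\begin{proof}
The equation $1/(1-\lambda)=\frac12+t\delta$ parametrizes the possible eigenvalues in $K$ by $t\in F$. As $K$ is dense in $\C^e$ and $F$ is dense in $\R^e$, we can approximate the first $m$ reflections by choosing $\alpha_1,\dots,\alpha_m\in K^r$ and $t_1,\dots,t_m\in F$. The first $m$ roots of each $s^\tau$ span $\C^r$, because $\dim R=m-r$. So the $\alpha_j$ span $K^r$, and their space of relations $R$ has dimension $N$. By continuity, the form \eqref{I} on $R$ is non-degenerate with the given signatures.

Fix the $\alpha_j$ and a basis of $R$, and let $d(t)=\det(\delta I)\in F[t_1,\dots,t_m]$. The part of $\delta I$ which depends on $t$ is
\[
\delta^2\sum_jt_jh(\alpha_j,\alpha_j)c_j\bar c'_j .
\]
Each summand has rank at most one, so $d$ has degree at most one in each variable. The sum is definite for $t=(1,\dots,1)$, so $d$ is not constant. After a small change of $t$ we may assume that $\partial d/\partial t_l\neq0$ for some $l$, and that all products $\lambda_1\cdots\lambda_j$ differ from $1$.

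Let $d_V=\det(\delta I_V)$ in some basis. The signatures agree, so $d(t)/d_V$ is totally positive. The norms from $K^\times$ are dense in $\R_{>0}^e$, and $d$ is a non-constant affine function of $t_l$. So an arbitrarily small change of $t_l\in F$ achieves $d(t)\in d_V\Nm(K^\times)$. By Landherr's theorem, $(R,I)\cong(V,I_V)$.

By Lemma~\ref{form}, it remains to write $g_b:=(s_m\cdots s_1)^{-1}$ as $s_b\cdots s_{m+1}$, with reflections over $K$ close to the given ones. If $v\neq v'$ and $h(v,v)=h(v',v')$, there is a unique reflection which maps $v$ to $v'$, namely
\[
u\longmapsto u+\frac{h(u,\alpha)}{h(v,\alpha)}\,\alpha,\qquad\alpha=v'-v .
\]
Given a basis $v_{m+1},\dots,v_b$, we define, for $j=b,b-1,\dots,m+1$, the reflection $s_j$ by $s_jv_j=g_jv_j$, and we put $g_{j-1}=s_j^{-1}g_j$. This is possible as long as $g_jv_j\neq v_j$. A vector fixed by $g_j$ is orthogonal to $g_jv_j-v_j$, so it is fixed by $s_j$. By induction $g_{j-1}$ fixes $v_j,\dots,v_b$, and thus $g_m=1$.

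Applied to $s^\tau$, with the basis dual to its last $r$ roots, this procedure is defined and returns the last $r$ reflections of $s^\tau$. It depends continuously on $g_b$ and the basis. So it suffices to apply it with a basis of $K^r$ which is close to these dual bases.
\end{proof}

\subsection{Uniformization}
We can now prove the main result.

\begin{Theorem}\label{main}
Consider a complete family of polarized abelian varieties with multiplication by a CM field $K$, with arbitrary signatures and discriminant. There is a reflection system $s$ over $K$ such that every member of the family is isogenous to the Prym variety $P(s,x)$ for some configuration $x$. Moreover:
\begin{enumerate}
\item Let $K$ be imaginary quadratic and $p,q\geq1$. One can take $b=pq+3$ if $p$ or $q$ is odd, and $b=pq+q+2$ otherwise. No system with $b<pq+3$ has this property.
\item If $\sum_\tau\min(p_\tau,q_\tau)\leq1$, so that $D(V)$ is a ball or a point, one can take $s$ of rank one.
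\end{enumerate}
\end{Theorem}

\begin{proof}
Let $(V,I_V)$ define the family. Proposition~\ref{exist} gives a regular list with its signatures, and with the stated $b$ or $r$. Proposition~\ref{approx} gives a nearby system $s$ over $K$ with $H(s)\cong V$. By Lemma~\ref{stable}, the list $(\tau(s))$ is still regular. By Proposition~\ref{open}, the $P(s,x)$ fill an open subset of $D(V)$. By Section~\ref{families}\,(b), they give all members up to isogeny.

Up to isotopy and projective transformations, the marked surfaces $U$ form a manifold of complex dimension $b-3$, on which the period map is smooth. If $b-3<pq$, its image has measure zero. Isogeny classes in $D(V)$ are countable, so almost all members are then missed.
\end{proof}

For example, let $K$ be imaginary quadratic and let $n$ be odd. The $n^2$-dimensional families of abelian $2n$-folds of Weil type are obtained from $n^2+3$ points on the line and a local system of rank $(n^2-2n+3)/2$.

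\section{Applications to Weil classes}\label{weil}

\subsection{Abel--Prym maps}
Using the trace, we identify $H_1(A,\Q)$ with $\operatorname{Hom}_K(V,K)$. So each $v\in V$ is a linear function $H_1(A,\R)\to K\otimes\R$.

Let $s$ be a system of rank one over $K$, with local system $\LL$, and let $A=P(s,x)$. The harmonic form of a class $v$ is a closed $K\otimes\R$-valued form on the universal cover $\widetilde U$. Integration from $x_1$ defines a map
\[
f\colon\widetilde U\longrightarrow H_1(A,\R),\qquad v(f(z))=\int_{x_1}^zv .
\]
By the definition of the Hodge structure, $f$ is holomorphic. The monodromy of $v\circ f$ is the unique cocycle in the class $v$ for which $\sigma_1$ fixes $0$, and this cocycle is defined over $K$. Hence
\begin{equation}\label{equiv}
f(\gamma z)-\chi(\gamma)f(z)\in H_1(A,\Q)\qquad(\gamma\in\pi_1(U)),
\end{equation}
where $\chi$ is the monodromy character, with values of norm one in $K$.

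\subsection{Twisted cycles}
\begin{Definition}
Let $B$ be of Weil type with $\dim_KH^1(B,\Q)=2n$. A \emph{twisted cycle} on $B$ is a smooth quasi-projective variety $Z$ of dimension $n$ with $2n$ holomorphic maps $f_j\colon\widetilde Z\to H_1(B,\R)$. These must satisfy \eqref{equiv}, for $B$, with characters $\chi_j$ of $\pi_1(Z)$ of norm one such that $\prod\chi_j=1$.
\end{Definition}

For a Weil class $w=v_1\wedge\dots\wedge v_{2n}$, the $K\otimes\R$-valued form
\[
w(\dd f):=\sum_\sigma\operatorname{sgn}(\sigma)\,v_{\sigma(1)}(\dd f_1)\wedge\dots\wedge v_{\sigma(2n)}(\dd f_{2n})
\]
then descends to $Z$. The cycle in the next theorem is Schoen's \cite{Sc1}, with arbitrary exponents. The two substitutions in the proof are those of Anderson's integral \cite{An} and of the inductive structure of Fermat varieties \cite{SK}.

\begin{Theorem}\label{twisted}
Let $K$ be any CM field and let $(A,K,\omega)$ satisfy $\sum_\tau\min(p_\tau,q_\tau)\leq1$. Let $N=\dim_KH^1(A,\Q)$. There are abelian varieties $E_1,\dots,E_N$ with complex multiplication by $K$ such that $B=A\times E_1\times\dots\times E_N$ is of Weil type and has a twisted cycle $Z$ with the following property. For each Weil class $w\neq0$, the integral $\int_Zw(\dd f)$ converges absolutely and is invertible in $K\otimes\R$.
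\end{Theorem}

\begin{proof}
By Theorem~\ref{main}\,(2) we may assume that $A=P(s,x)$ with $r=1$ and $b=N+2$. By Proposition~\ref{approx} we may assume that $\lambda_1\cdots\lambda_j\neq1$ for $j\leq N+1$. We move $x_b$ to $\infty$. By Lagrange interpolation, the functions
\[
y_l=\prod_{j=1}^N(x_l-z_j)\Big/\prod_{l'\neq l}(x_l-x_{l'})\qquad(1\leq l,l'\leq N+1)
\]
define a finite map
\[
\pi\colon U^N\longrightarrow Y:=\Big\{y\in(\C^\times)^{N+1}\colon\sum y_l=1\Big\},
\]
which is the quotient by the symmetric group. Let ${\mathcal L}$ be the rank one local system on $Y$ which has the same monodromy around $y_l=0$ as $\LL$ has around $x_l$. Then $\pi^*{\mathcal L}=\LL^{\boxtimes N}$.

Let $Y'=(\C-\{0,1\})^N$. The formulas
\[
y_1=u_1\cdots u_N,\qquad y_{j+1}=(1-u_j)u_{j+1}\cdots u_N
\]
embed $Y'$ as an open subset of $Y$. The restriction of ${\mathcal L}^{-1}$ to $Y'$ is a product $\LL_1\boxtimes\dots\boxtimes\LL_N$. The eigenvalues of $\LL_j$ at $0,1,\infty$ are $(\lambda_1\cdots\lambda_j)^{-1}$, $\lambda_{j+1}^{-1}$ and $\lambda_1\cdots\lambda_{j+1}$, and none of them is $1$. So the cohomology of $\LL_j$, with or without compact supports, is a line $K\theta_j$ in degree one. Let $E_j$ be the Prym variety of $\LL_j$.

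Put $Z=\pi^{-1}(Y')$. For $1\leq j\leq N$, let $f_j$ be the Abel--Prym map of $A$ at $z_j$, and let $f_{N+j}$ be that of $E_j$ at $u_j$. The product of the characters is trivial. Let $v_1,\dots,v_N$ be a $K$-basis of $H^1(A,\Q)$. It suffices to consider $w=v_1\wedge\dots\wedge v_N\wedge\theta_1\wedge\dots\wedge\theta_N$, and we fix an embedding $\tau$. Then $w(\dd f)=\Omega\wedge\pi^*\Theta$, where
\[
\Omega=\sum_\sigma\operatorname{sgn}(\sigma)\,v_{\sigma(1)}(z_1)\wedge\dots\wedge v_{\sigma(N)}(z_N),\qquad
\Theta=\theta_1(u_1)\wedge\dots\wedge\theta_N(u_N).
\]

The integral converges absolutely and is continuous for the $L^2$-norms of the $2N$ one-forms. To see this, decompose them into types. A non-zero term has $N$ factors of type $(1,0)$ and $N$ of type $(0,1)$. The product of either group is the pull-back of a square integrable form along a morphism from $Z$ to a product of $N$ curves. This pull-back is zero unless the morphism is generically finite, and then the square of its norm is multiplied by the degree. Now apply the Cauchy--Schwarz inequality. By Lemma~\ref{decomp}\,(1) we may thus replace each $\theta_j$ by a cohomologous form with compact support.

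By the K\"unneth formula, $H^N(Y,{\mathcal L})=\wedge^NH^1(U,\LL)$ is a line, and $[\Omega]$ is the pull-back of a generator. The composition
\[
H^N_c(Y',{\mathcal L})\longrightarrow H^N(Y,{\mathcal L})\longrightarrow H^N(Y',{\mathcal L})
\]
is an isomorphism of lines. So this generator has a non-zero restriction to $Y'$. By Poincar\'e duality it pairs non-trivially with the generator $[\Theta]$ of $H^N_c(Y',{\mathcal L}^{-1})$. The integral is $N!$ times this pairing, so it is non-zero.

Finally, choose a basis of $V_\tau$ consisting of vectors of pure type. Since the integral is non-zero, exactly $N$ of the $2N$ forms have type $(1,0)$. This holds for each $\tau$, so $B$ is of Weil type.
\end{proof}

\subsection{Algebraic cycles}
If the $\lambda_j$ are roots of unity, multiples of the $f_j$ define a morphism from a finite cover of $Z$ to $B^{2N}$. Its image is an algebraic cycle on which the Weil classes do not vanish, and one recovers Schoen's argument.

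In general this cannot be arranged. Suppose that $\pm1$ are the only roots of unity in $K$. Finite monodromy in rank one then forces all $\mu_j=\frac12$, and thus $p_\tau=q_\tau$ by the proof of Lemma~\ref{decomp}. For the other signatures the cycle has infinitely many branches. They differ by translations by torsion points and by isogenies of $B^{2N}$ which fix the Weil classes. We do not know how to obtain an algebraic cycle from it, nor how to construct twisted cycles from the systems of higher rank in Theorem~\ref{main}.

\end{document}
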